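\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kb}{\bar{\kappa}}
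\newcommand{\tb}{\bar{\tau}}
\newcommand{\lp}[1]{{}^{\perp}#1}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Cogen}{\operatorname{Cogen}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\rk}{\operatorname{rk}}

\title{Stable bricks and the dynamics of the kappa map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extended kappa map $\kb$ is a partially defined operator on the lattice of torsion classes. For hereditary algebras, Barnard, Todorov and Zhu matched it with Ringel's $\epsilon$-map, and they computed its square on functorially finite torsion classes by means of the Auslander--Reiten translation.

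We find the exact range of both results. Over any finite dimensional algebra, $\kb$ corresponds to $\epsilon$ precisely when $\epsilon$ returns a wide subcategory. Over a hereditary algebra, the formula $\kb^2(\calT_M)=\calT_{\tb^{-1}M}$ holds for every brick $M$ that is stable in the sense of King, and for every other brick the left side is undefined. The same is true for finite semibricks. For arbitrary torsion classes over a hereditary algebra, if $\kb$ can be applied three times, then it can be iterated forever in both directions and its square is the inverse translation. The number three is best possible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about how often the extended kappa map can be applied to a torsion class, and what its iterates are. We work over an arbitrary field $k$. The letter $\Lambda$ stands for a finite dimensional $k$-algebra, $H$ stands for a hereditary one, and all modules are finite dimensional.

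Recall that a \emph{brick} is a module whose endomorphism ring is a division ring, and that a \emph{semibrick} is a set of pairwise Hom-orthogonal bricks. For a class of modules $\calX$, let $\calT_\calX$ be the smallest torsion class containing $\calX$, and let $\lp{\calX}=\{Y:\Hom(Y,\calX)=0\}$. The completely join-irreducible elements of the lattice $\tors\Lambda$ of torsion classes are the $\calT_M$ with $M$ a brick. A join of such elements is a canonical join representation exactly when the bricks form a semibrick \cite{BCZ}. Barnard, Todorov and Zhu \cite{BTZ} extended the lattice theoretic map $\kappa$ to the set
\[\tors_0\Lambda=\{\calT_\calS:\calS\text{ is a semibrick}\},\]
and showed that the extension is given by
\[\kb:\tors_0\Lambda\to\tors\Lambda,\qquad \kb(\calT_\calS)=\lp{\calS}.\]
This map is injective, but its image need not lie in $\tors_0\Lambda$. So its positive and negative powers are only partially defined.

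\begin{definition}
The \emph{orbit} of a torsion class $\calT$ is the set of those $\kb^n(\calT)$, $n\in\ZZ$, that are defined. It is \emph{complete} if all of them are defined.
\end{definition}

Torsion classes $\calT$ and wide subcategories $\calW$ are related by the maps
\[\alpha(\calT)=\{Y\in\calT:\Ker g\in\calT\text{ for all }g:X\to Y\text{ with }X\in\calT\},
\qquad \beta(\calW)=\calT_\calW\]
of \cite{IT,MS}. Write $X\perp Y$ if $\Hom(X,Y)=0=\Ext^1(X,Y)$. Following Ringel \cite{R}, put
\[\epsilon(\calX)=\{Y:Y\perp\calX\},\qquad \delta(\calX)=\{Y:\calX\perp Y\}.\]
The main theorem of \cite{BTZ}, their Theorem D, says that $\alpha\kb=\epsilon\alpha$ for hereditary algebras. Our first result replaces heredity by a necessary and sufficient condition.

\begin{main}[Theorem~\ref{inA}]\label{A}
Let $\Lambda$ be any finite dimensional algebra and $\calT\in\tors_0\Lambda$. Then $\alpha\kb(\calT)\subseteq\epsilon\alpha(\calT)$, with equality if and only if $\epsilon\alpha(\calT)$ is a wide subcategory.
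\end{main}

Since $\alpha$ is not injective, the identity $\alpha\kb=\epsilon\alpha$ does not determine $\kb$, and it does not allow us to iterate. For that we need the stronger identity $\kb\beta=\beta\epsilon$. Over hereditary algebras it is known for functorially finite wide subcategories, and it is known to fail in general \cite[\S5.4]{BTZ}. We show that it is governed by stability in the sense of King \cite{K}.

\begin{definition}
A \emph{weight} is a homomorphism $\theta:K_0(\module\Lambda)\to\ZZ$. A nonzero module $M$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta(N)<0$ for all submodules $0\neq N\subsetneq M$. A semibrick is \emph{stable} if there is one weight $\theta$ for which all of its members are $\theta$-stable. A brick $M$ is \emph{stable} if $\{M\}$ is.
\end{definition}

The key step holds for every algebra. Given a semibrick $\calS$, let $\Sigma(\calS)$ be the class of maps $\sigma$ between projective modules such that $\Hom(\sigma,M)$ is bijective for all $M\in\calS$. Let $\calC(\calS)$ be the class of their cokernels. In the hereditary case $\calC(\calS)=\epsilon(\calS)$.

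\begin{main}[Theorem~\ref{inB}]\label{B}
Let $\Lambda$ be any finite dimensional algebra. A finite semibrick $\calS$ is stable if and only if $\kb(\calT_\calS)$ consists of the quotients of modules in $\calC(\calS)$.
\end{main}

We now turn to a hereditary algebra $H$. Let $\tb$ be the permutation of the indecomposable modules which is the Auslander--Reiten translation $\tau$ on non-projectives, and which sends the projective cover of a simple module to its injective envelope. We extend it additively to modules and subcategories. By \cite[Theorem C]{BTZ}, we have $\kb^2(\calT_M)=\calT_{\tb^{-1}M}$ when $\calT_M$ is functorially finite, that is, when the brick $M$ has no self-extensions. Our main result settles the case of every brick, and of every finite semibrick.

\begin{main}[Theorem~\ref{inC}]\label{C}
Let $\calS$ be a finite semibrick over a hereditary algebra, and let $\calW$ be its extension closure. The following are equivalent.
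\begin{enumerate}
\item $\kb^2(\calT_\calS)$ is defined.
\item $\kb\beta(\calW)=\beta\epsilon(\calW)$.
\item $\delta\epsilon(\calW)=\calW$.
\item $\calS$ is stable.
\item $\kb^2(\calT_\calS)$ is defined and equals $\beta(\tb^{-1}\calW)$.
\item The orbit of $\calT_\calS$ is complete.
\end{enumerate}
In particular, for a brick $M$,
\[\kb^2(\calT_M)=\begin{cases}\calT_{\tb^{-1}M}&\text{if $M$ is stable,}\\ \text{undefined}&\text{otherwise.}\end{cases}\]
\end{main}

Condition (1) refers only to the order relation. So the abstract lattice $\tors H$ determines which bricks are stable.

It is natural to hope that finiteness is unnecessary, so that $\kb^2$ is the inverse translation wherever it is defined. This is false, but it becomes true if one more iterate exists.

\begin{main}[Theorems~\ref{inD} and~\ref{three}]\label{D}
Let $H$ be hereditary, let $\calS$ be any semibrick, and let $\calT=\calT_\calS$.
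\begin{enumerate}
\item If $\kb^2(\calT)$ is defined, then $\calS$ is stable and $\alpha\kb^2(\calT)=\tb^{-1}\alpha(\calT)$.
\item If $\kb^3(\calT)$ is defined, then the orbit of $\calT$ is complete, and for all $n\in\ZZ$
\[\kb^{2n}(\calT)=\beta\tb^{-n}\alpha(\calT),\qquad \kb^{2n+1}(\calT)=\beta\tb^{-n}\epsilon\alpha(\calT).\]
\end{enumerate}
Hence every orbit is complete or has at most three elements. An incomplete orbit with three elements exists for the $3$-Kronecker quiver over $\CC$.
\end{main}

As an application we obtain a version of the orbit average formula \cite[Theorem E]{BTZ} for orbits which may be infinite (Corollary~\ref{average}).

\begin{remark}
For a quiver over an algebraically closed field, the general representation of any Schur root is stable \cite[Theorem 6.1]{S2}. So Theorem~\ref{C} gives the translation formula for general bricks of all imaginary Schur roots. Over an algebraically closed field of characteristic zero, all finite semibricks of a connected quiver are stable exactly when the quiver is not wild, by a theorem of Chindris and Kline \cite{CK}.
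\end{remark}

\begin{remark}
The map $\kb$ has been studied further by Enomoto \cite{E}, who used it to recover the poset of wide subcategories, and by Barnard and Hanson \cite{BH}, who related it to $\tau$-tilting reduction. Angeleri H\"ugel and Sentieri \cite[\S3]{AS} proved a dual form of $\alpha\kb=\epsilon\alpha$, allowing large modules, for wide subcategories of projective dimension at most one. Asai \cite{A} proved that over an algebraically closed field, a torsion class in $\module H$ which is both of the form $\calT_X$ and of the form $\lp{Y}$ is functorially finite. Over such a field, therefore, $\kb(\calT_\calS)$ has infinitely many canonical joinands in all the new stable cases of Theorem~\ref{C}.

The implication (3)$\Rightarrow$(4) of Theorem~\ref{C} is close to Shmelkin's result that simple objects of perpendicular categories are stable \cite[\S4]{Sh}. The new direction is the one that starts from stability. Its proof uses determinantal semi-invariants \cite{DW,DZ,SV} and the matrix calculus of universal localization \cite{C,S1}. The idea that stable modules become simple after localization appears in \cite{AL}.
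\end{remark}

\begin{remark}
Heredity cannot be dropped from Theorem~\ref{C}: in global dimension two, neither of (1) and (4) implies the other. We do not give a numerical criterion for the existence of $\kb^2$ over such algebras, or for infinite semibricks.
\end{remark}

Here is the plan of the paper. Section~\ref{background} collects known facts, and Section~\ref{secA} proves Theorem~\ref{A}. Section~\ref{secB} treats stable semibricks and proves Theorem~\ref{B}. Section~\ref{secC} studies the iterates of $\kb$ over hereditary algebras. Section~\ref{secthree} constructs the orbit with three elements. The Appendix contains the two non-hereditary examples.

\section{Torsion Classes Background}\label{background}

\subsection{Torsion classes and wide subcategories}
For a class of modules $\calX$, we write $\Gen\calX$ for the quotients and $\Cogen\calX$ for the submodules of finite direct sums of its members. We write $\Filt\calX$ for its extension closure, and $\calX^\perp=\{Y:\Hom(\calX,Y)=0\}$. Then $\calT_\calX=\Filt\Gen\calX$. Dually, put $\calF_\calX=\Filt\Cogen\calX$. Both $(\calT_\calX,\calX^\perp)$ and $(\lp{\calX},\calF_\calX)$ are torsion pairs. A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. We write $D$ for the $k$-dual.

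\begin{proposition}\label{known}
Let $\Lambda$ be a finite dimensional algebra.
\begin{enumerate}
\item \cite{R2} The map $\calS\mapsto\Filt\calS$ is a bijection from semibricks to wide subcategories, and $\calS$ is the set of simple objects of $\Filt\calS$.
\item \cite[Proposition 2.12]{IT}, \cite[Proposition 3.3]{MS} For each torsion class $\calT$, the subcategory $\alpha(\calT)$ is wide. For each wide subcategory $\calW$, we have $\alpha\beta(\calW)=\calW$.
\item Dually, a wide subcategory $\calW$ consists of those $X\in\calF_\calW$ such that every map from $X$ to a module in $\calF_\calW$ has its cokernel in $\calF_\calW$.
\item \cite[Proposition B]{BTZ} For each wide subcategory $\calW$, we have $\kb\beta(\calW)=\lp{\calW}$.
\end{enumerate}
\end{proposition}

Thus $\tors_0\Lambda$ is the image of $\beta$, and $\calT\in\tors_0\Lambda$ if and only if $\calT=\beta\alpha(\calT)$. Parts (3) and (4) show that $\kb$ is injective.

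\subsection{Perpendicular categories}
Let $H$ be hereditary. Then $\epsilon(\calX)$ and $\delta(\calX)$ are wide for every class $\calX$ \cite[Proposition 1.1]{GL}. We use the Auslander--Reiten formulas \cite[IV.2]{ASS}
\[\Ext^1(X,Y)\cong D\Hom(Y,\tau X)\cong D\Hom(\tau^{-1}Y,X).\]
We also use that $\tau$ is an equivalence from the modules without projective summands to the modules without injective summands. The following identities are standard; compare \cite{R}.

\begin{lemma}\label{identities}
On subcategories of $\module H$ closed under sums and summands, $\delta=\epsilon\tb=\tb\epsilon$. Hence $\epsilon$ and $\delta$ commute with $\tb$, and $\delta\epsilon=\epsilon\delta=\tb\epsilon^2$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be indecomposable. We claim that $X\perp Y$ if and only if $Y\perp\tb X$. For non-projective $X$ this follows from the Auslander--Reiten formulas. If $X$ is the projective cover of a simple module $S$, both conditions say that $S$ is not a composition factor of $Y$. The claim gives $\delta=\epsilon\tb$. Applied twice, it shows that $X\perp Y$ if and only if $\tb X\perp\tb Y$. So $\epsilon\tb=\tb\epsilon$.
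\end{proof}

\section{Proof of Theorem~\ref{A}}\label{secA}

In this section and the next, $\Lambda$ is arbitrary, $\calS$ is a semibrick and $\calW=\Filt\calS$.

\subsection{The wide subcategory of $\kb(\calT)$}
For a single brick, the following lemma is proved in \cite[\S5.3]{BTZ}. The argument extends to semibricks.

\begin{lemma}\label{alpha}
A module $Y\in\lp{\calW}$ lies in $\alpha(\lp{\calW})$ if and only if $\Ext^1(Z,\calW)=0$ for every submodule $Z\subseteq Y$ with $Z\in\lp{\calW}$.
\end{lemma}

\begin{proof}
Assume the Ext condition. Let $g:X\to Y$ with $X\in\lp{\calW}$, and let $Z\in\lp{\calW}$ be its image. For $M\in\calW$, the outer terms of the exact sequence
\[\Hom(X,M)\to\Hom(\Ker g,M)\to\Ext^1(Z,M)\]
vanish. So $\Ker g\in\lp{\calW}$.

If the condition fails for $Z$, there is a non-split sequence $0\to M\to X\to Z\to0$ with $M\in\calS$. Any map from $X$ to a member of $\calS$ vanishes on $M$, since otherwise it would restrict to an isomorphism and split the sequence. So it factors through $Z$ and is zero. Thus $X\in\lp{\calW}$, while $X\to Z\subseteq Y$ has kernel $M\notin\lp{\calW}$.
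\end{proof}

\subsection{Comparison of $\kb$ and $\epsilon$}

\begin{theorem}[Theorem~\ref{A}]\label{inA}
We have $\alpha(\lp{\calW})\subseteq\epsilon(\calW)$, with equality if and only if $\epsilon(\calW)$ is wide.
\end{theorem}

\begin{proof}
The inclusion is the case $Z=Y$ of Lemma~\ref{alpha}. If equality holds, then $\epsilon(\calW)$ is wide by Proposition~\ref{known}(2).

Conversely, suppose that $\epsilon(\calW)$ is wide. Let $Y\in\epsilon(\calW)$, and let $Z\subseteq Y$ lie in $\lp{\calW}$. Then $Y/Z\in\lp{\calW}$, and for $M\in\calW$ the outer terms of
\[\Hom(Z,M)\to\Ext^1(Y/Z,M)\to\Ext^1(Y,M)\]
vanish. So $Y/Z\in\epsilon(\calW)$, and hence $Z=\Ker(Y\to Y/Z)\in\epsilon(\calW)$. By Lemma~\ref{alpha}, $Y\in\alpha(\lp{\calW})$.
\end{proof}

\begin{example}
Let $\Lambda$ be the preprojective algebra of type $A_2$, with simples $S_1,S_2$ and projective covers $P_1,P_2$. The proper nonzero wide subcategories are the $\add S_i$ and $\add P_i$. We have $\epsilon(\add S_i)=\add P_{3-i}$ and $\epsilon(\add P_i)=\add S_i$. So $\alpha\kb=\epsilon\alpha$ holds everywhere, although both simples have infinite injective dimension.
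\end{example}

\section{Stable Semibricks}\label{secB}

\subsection{Maps inverted by a semibrick}
For a module $X$ and a projective module $P$, put $X(P)=\Hom(P,X)$. A map of projectives $f:P\to Q$ gives a linear map $X(f):X(Q)\to X(P)$ with kernel $\Hom(\cok f,X)$. It also gives a weight
\[\theta_f(X)=\dim_kX(Q)-\dim_kX(P).\]
Write $\Sigma=\Sigma(\calS)$ and $\calC=\calC(\calS)$, and let
\[\overline{\calW}=\{X:X(\sigma)\text{ is bijective for all }\sigma\in\Sigma\}.\]
Since $X\mapsto X(P)$ is exact, $\overline{\calW}$ is a wide subcategory with $\calW\subseteq\overline{\calW}\subseteq\calC^\perp$.

\begin{lemma}\label{hereditary}
If $\Lambda$ is hereditary, then $\calC=\epsilon(\calW)$ and $\overline{\calW}=\delta\epsilon(\calW)$. Moreover, for $\sigma\in\Sigma$ we have $\theta_\sigma=\langle Y,-\rangle-\langle P,-\rangle$ with $Y,P\in\epsilon(\calW)$, where $\langle-,-\rangle$ is the Euler form.
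\end{lemma}

\begin{proof}
Every map $\sigma$ of projectives is the direct sum of a projective resolution of a module $Y$ and a map $P\to0$, and every pair $(Y,P)$ occurs. The map $X(\sigma)$ is bijective if and only if $(Y\oplus P)\perp X$. All three statements follow.
\end{proof}

We need one result from invariant theory. It is King's criterion \cite[Proposition 3.1]{K} for a generalized Kronecker quiver, combined with the description of semi-invariants in \cite{DW,DZ}. See also \cite{IQS}.

\begin{theorem}\label{shrunk}
Let $K$ be an algebraically closed field, and let $B_1,\dots,B_s$ be $n\times n$ matrices over $K$. Suppose that $\dim\sum_iB_iU\geq\dim U$ for every subspace $U\subseteq K^n$. Then there are square matrices $C_1,\dots,C_s$ over $K$, of some common size $d\geq1$, such that $\sum_iB_i\otimes C_i$ is invertible.
\end{theorem}

The next lemma is known over algebraically closed fields; see for example \cite[Theorem 4.3]{AI}. We prove it for any field.

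\begin{lemma}\label{semiinvariant}
If $\calS$ is finite and its members are $\theta$-stable, then $\theta_\sigma$ is a positive multiple of $\theta$ for some $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Let $M$ be the direct sum of the members of $\calS$. Then $\theta(M)=0$, and $\theta(N)\leq0$ for every submodule $N$ of every power $M^m$. After scaling $\theta$, we can find projectives $P_0,P_1$ with $\theta(X)=\dim X(P_0)-\dim X(P_1)$ for all $X$. Let $f_1,\dots,f_s$ span $\Hom(P_1,P_0)$ and put $B_i=M(f_i)$. These are maps between spaces of equal dimension.

Let $U\subseteq M(P_0)$ be a subspace, and let $N\subseteq M$ be the sum of the images of its elements. Then $U\subseteq N(P_0)$. A basis of $U$ gives a surjection from a power of $P_0$ to $N$, and every map $P_1\to N$ lifts along it. So $\sum_iB_iU=N(P_1)$, and
\[\dim\textstyle\sum_iB_iU=\dim N(P_1)\geq\dim N(P_0)\geq\dim U.\]
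The same argument applies to $M^m$. If $K/k$ is a field extension of degree $m$, then $M\otimes_kK\cong M^m$ as $\Lambda$-modules. So the inequality also holds for $K$-subspaces of $M(P_0)\otimes_kK$. It therefore holds over the algebraic closure of $k$.

Theorem~\ref{shrunk} now gives matrices $C_i$, with entries in a finite extension $K$ of $k$. Regard them as $k$-linear operators on $K^d\cong k^e$. Then $\sum_iB_i\otimes_kC_i$ is invertible. It equals $M(\sigma)$ for $\sigma=\sum_if_i\otimes C_i^{\mathsf T}:P_1^e\to P_0^e$, and $\theta_\sigma=e\theta$.
\end{proof}

\subsection{Rational maps}

\begin{definition}
Let $P,Q$ be projective. A \emph{rational map from $Q$ to $P$} is a family $\rho$ of linear maps $\rho_X:X(Q)\to X(P)$, for $X\in\calW$, of the form
\[\rho_X=X(u)\,X(\sigma)^{-1}X(v).\]
Here $\sigma:P_1\to P_0$ lies in $\Sigma$, and $u:P\to P_0$ and $v:P_1\to Q$ are arbitrary. These three maps do not depend on $X$.
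\end{definition}

Rational maps are natural in $X$. They include $X(f)$ for every map $f$ of projectives, and $X(\sigma)^{-1}$ for every $\sigma\in\Sigma$. They are closed under linear combinations, because $\Sigma$ is closed under direct sums. They are also closed under composition. Indeed, $\Sigma$ contains every block triangular map with diagonal blocks in $\Sigma$, and $A^{-1}BA'^{-1}$ is the upper right block of the inverse of $\left(\begin{smallmatrix}A&-B\\0&A'\end{smallmatrix}\right)$.

\begin{lemma}\label{border}
Let $g:Q_1\to Q_0$ be a map of projectives. Suppose that there is a rational map $\rho$ from $Q_1$ to $Q_0$ such that $\rho_M\circ M(g)$ is bijective for all $M\in\calS$. Then $\cok g$ is a quotient of a module in $\calC$.
\end{lemma}

\begin{proof}
Let $\rho$ be given by $\sigma:P_1\to P_0$, $u:Q_0\to P_0$ and $v:P_1\to Q_1$. Put
\[f=\begin{pmatrix}\sigma&u\\ gv&0\end{pmatrix}:P_1\oplus Q_0\longrightarrow P_0\oplus Q_0.\]
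For $M\in\calS$ we have
\[M(f)(\varphi,\psi)=\bigl(M(\sigma)\varphi+M(v)M(g)\psi,\ M(u)\varphi\bigr).\]
The block $M(\sigma)$ is bijective, and so is its Schur complement $-\rho_M\circ M(g)$. Hence $f\in\Sigma$. The surjection $P_0\oplus Q_0\to Q_0\to\cok g$ vanishes on the image of $f$, so it factors through $\cok f$.
\end{proof}

\begin{lemma}\label{density}
Let $\calS$ be finite and stable. Let $M$ be the direct sum of its members, and let $E=\End_\Lambda(M)$. For projectives $P$ and $Q$, every $E$-linear map $M(Q)\to M(P)$ equals $\rho_M$ for some rational map $\rho$.
\end{lemma}

\begin{proof}
Identify $M(\Lambda)$ with $M$. The maps $\rho_M$, with $\rho$ rational from $\Lambda$ to $\Lambda$, form a subalgebra $R$ of $\End_k(M)$. It contains the action of $\Lambda$, and it commutes with $E$ by naturality. So $\End_R(M)=E$, and each $M'\in\calS$ is an $R$-submodule of $M$.

We claim that $M'$ is a simple $R$-module. Let $N\subseteq M'$ be an $R$-submodule. In particular it is a $\Lambda$-submodule. A rational map between free modules acts on $M$ by a matrix over $R$. Since projectives are summands of free modules, every rational map from $Q$ to $P$ therefore sends $N(Q)$ into $N(P)$. Apply this to $M(\sigma)^{-1}$, with $\sigma$ as in Lemma~\ref{semiinvariant}. We find that $N(\sigma)$ is bijective. So $\theta(N)=0$, and stability gives $N=0$ or $N=M'$.

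Thus $M$ is a semisimple $R$-module, and $R=\End_E(M)$ by the Jacobson density theorem. This is the lemma for $P=Q=\Lambda$. The case of free modules follows by taking matrices, and the general case by passing to summands.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
We prove a more precise statement, most of which holds for infinite semibricks too.

\begin{theorem}[Theorem~\ref{B}]\label{inB}
Consider the following conditions.
\begin{enumerate}
\item[(a)] $\lp{\calW}=\Gen\calC$.
\item[(b)] $\lp{\calW}=\calT_\calC$.
\item[(c)] $\overline{\calW}=\calW$.
\item[(d)] $\calS$ is stable.
\end{enumerate}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}$\Rightarrow$\textup{(d)}. If $\calS$ is finite, all four are equivalent.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) holds because $\Gen\calC\subseteq\calT_\calC\subseteq\lp{\calW}$.

(b)$\Rightarrow$(c). We have $\overline{\calW}\subseteq\calC^\perp=(\lp{\calS})^\perp$. So every nonzero module in $\overline{\calW}$ has a nonzero map to a member of $\calS$. A proper quotient of $M\in\calS$ has no such map, since $\calS$ is a semibrick. Hence $M$ is simple in $\overline{\calW}$. Every simple object of $\overline{\calW}$ maps nontrivially to some $M\in\calS$, and so it is isomorphic to $M$. Thus $\overline{\calW}=\Filt\calS$.

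(c)$\Rightarrow$(d). Choose $\sigma_1,\dots,\sigma_m\in\Sigma$ such that every $\theta_\sigma$ with $\sigma\in\Sigma$ is a rational linear combination of the $\theta_{\sigma_j}$. Put $\theta=\sum_j\theta_{\sigma_j}$. Then $\theta$ vanishes on $\calS$. Let $N$ be a submodule of $M\in\calS$. For all $\sigma\in\Sigma$ the map $N(\sigma)$ is injective, so $\theta_\sigma(N)\leq0$. Hence $\theta(N)\leq0$. If $\theta(N)=0$, then all $\theta_{\sigma_j}(N)$ vanish, and so all $\theta_\sigma(N)$ vanish. Then every $N(\sigma)$ is bijective, so $N\in\overline{\calW}=\calW$. As $M$ is simple in $\calW$, we get $N=0$ or $N=M$.

(d)$\Rightarrow$(a), for finite $\calS$. Let $X\in\lp{\calW}$ have projective presentation $g:Q_1\to Q_0$. Take $M$ and $E$ as in Lemma~\ref{density}. The map $M(g)$ is injective and $E$-linear. Since $E$ is a product of division rings, $M(g)$ has an $E$-linear left inverse. This left inverse comes from a rational map by Lemma~\ref{density}. So $X\in\Gen\calC$ by Lemma~\ref{border}.
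\end{proof}

\section{Iterates of $\kb$ and the Auslander--Reiten Translation}\label{secC}

In this section $H$ is hereditary.

\subsection{Translating one step of an orbit}
A pair $(\calU,\calV)$ of subcategories is \emph{perpendicular} if $\calU=\epsilon(\calV)$ and $\calV=\delta(\calU)$. Define its \emph{gap} to be
\[\calG(\calU,\calV)=\calU^\perp\cap\lp{\calV}.\]

\begin{lemma}\label{gap}
Let $\calU,\calV$ be wide. Then $\kb\beta(\calV)=\beta(\calU)$ if and only if $(\calU,\calV)$ is a perpendicular pair with zero gap.
\end{lemma}

\begin{proof}
Suppose that $\lp{\calV}=\beta(\calU)$. Applying $\alpha$ gives $\calU=\epsilon(\calV)$, by Theorem~\ref{inA}. Lemma~\ref{hereditary} and the implication (b)$\Rightarrow$(c) of Theorem~\ref{inB} then give $\calV=\delta\epsilon(\calV)=\delta(\calU)$. The gap is $\calU^\perp\cap\calT_\calU=0$.

Conversely, a perpendicular pair satisfies $\calT_\calU\subseteq\lp{\calV}$. If $X\in\lp{\calV}$, then the torsion-free quotient of $X$ for $(\calT_\calU,\calU^\perp)$ lies in the gap. So if the gap is zero, then $X\in\calT_\calU$.
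\end{proof}

Note that if $(\calU,\calV)$ is perpendicular, then $(D\calV,D\calU)$ is a perpendicular pair over $H^{\mathrm{op}}$, with gap $D\calG(\calU,\calV)$.

\begin{proposition}\label{translate}
Let $\calU,\calV$ be wide with $\kb\beta(\calV)=\beta(\calU)$. Then for all $n\in\ZZ$, the subcategories $\tb^n\calU$ and $\tb^n\calV$ are wide, and $\kb\beta(\tb^n\calV)=\beta(\tb^n\calU)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{identities}, both $\tb$ and $\tb^{-1}$ preserve perpendicular pairs. By Lemma~\ref{gap}, it suffices to show that both preserve the property of having a nonzero gap. The duality $D$ exchanges $\tb$ and $\tb^{-1}$, so we only treat $\tb$.

Let $(\calU,\calV)$ now be any perpendicular pair, and let $0\neq X\in\calG(\calU,\calV)$. We first replace $X$ by a better module. Let $P$ be the direct sum of the indecomposable projective $H$-modules that lie in $\calV$. A basis of $\Ext^1(X,P)$ gives an exact sequence
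\[0\to P^m\to X'\to X\to0\]
for which $\Hom(P^m,P)\to\Ext^1(X,P)$ is onto. So $\Ext^1(X',P)=0$. Both $P$ and $X$ lie in $\calU^\perp$, and hence so does $X'$. Also $X'\notin\calF_\calV$, since otherwise Proposition~\ref{known}(3) would give $X\in\calF_\calV\cap\lp{\calV}=0$. So $X'$ has an indecomposable submodule $Z\in\lp{\calV}$. Then $Z\in\calG(\calU,\calV)$, and $\Ext^1(Z,P)=0$ because $H$ is hereditary. The module $Z$ is not projective, since otherwise it would lie in both $\epsilon(\calV)=\calU$ and $\calU^\perp$.

We claim that the nonzero module $\tau Z$ lies in $\calG(\tb\calU,\tb\calV)$. Let $Y\in\calU$ be indecomposable. If $Y$ is not projective, then $\Hom(\tau Y,\tau Z)\cong\Hom(Y,Z)=0$. If $Y$ is projective, then $\tb Y$ and its quotients are injective. As $\tau Z$ is indecomposable and not injective, again $\Hom(\tb Y,\tau Z)=0$.

Let $M\in\calV$ be indecomposable. If $M$ is not projective, then $\Hom(\tau Z,\tau M)\cong\Hom(Z,M)=0$. If $M$ is the projective cover of a simple module $S$, then $M$ is a summand of $P$, so $\Hom(M,\tau Z)\cong D\Ext^1(Z,M)=0$. Thus $S$ is not a composition factor of $\tau Z$, and $\Hom(\tau Z,\tb M)=0$. This proves the claim.
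\end{proof}

\subsection{Proofs of Theorems~\ref{C} and~\ref{D}}

\begin{theorem}[Theorem~\ref{D}]\label{inD}
Let $\calS$ be any semibrick over $H$. Put $\calW=\Filt\calS$ and $\calT=\calT_\calS$.
\begin{enumerate}
\item If $\kb^2(\calT)$ is defined, then $\calS$ is stable and $\alpha\kb^2(\calT)=\tb^{-1}\calW$.
\item If $\kb^3(\calT)$ is defined, then the orbit of $\calT$ is complete. Moreover, $\kb^{2n}(\calT)=\beta(\tb^{-n}\calW)$ and $\kb^{2n+1}(\calT)=\beta(\tb^{-n}\epsilon\calW)$ for all $n\in\ZZ$.
\end{enumerate}
In particular, an incomplete orbit has at most three elements.
\end{theorem}

\begin{proof}
(1) By assumption $\kb(\calT)=\beta(\calU)$ for a wide subcategory $\calU$. Lemma~\ref{gap} gives $\calU=\epsilon(\calW)$ and $\delta\epsilon(\calW)=\calW$. So $\calS$ is stable, by Lemma~\ref{hereditary} and Theorem~\ref{inB}. By Theorem~\ref{inA} and Lemma~\ref{identities},
\[\alpha\kb^2(\calT)=\epsilon(\calU)=\epsilon^2(\calW)=\tb^{-1}\delta\epsilon(\calW)=\tb^{-1}\calW.\]

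(2) Now $\kb^2(\calT)\in\tors_0H$, so $\kb^2(\calT)=\beta\alpha\kb^2(\calT)=\beta(\tb^{-1}\calW)$. Thus $\kb\beta(\calW)=\beta(\calU)$ and $\kb\beta(\calU)=\beta(\tb^{-1}\calW)$. Apply Proposition~\ref{translate} to both equations. For every $n\in\ZZ$, we find that $\kb$ maps
\[\beta(\tb^{-n}\calW)\longmapsto\beta(\tb^{-n}\calU)\longmapsto\beta(\tb^{-n-1}\calW).\qedhere\]
\end{proof}

\begin{theorem}[Theorem~\ref{C}]\label{inC}
Let $\calS$ be a finite semibrick over $H$ and $\calW=\Filt\calS$. Then conditions \textup{(1)--(6)} of Theorem~\ref{C} are equivalent. Suppose that they hold, and that $\calS$ either has one member or has no injective member. Then $\kb^2(\calT_\calS)$ has canonical join representation $\bigvee_{M\in\calS}\calT_{\tb^{-1}M}$.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma~\ref{gap}. By Lemma~\ref{hereditary}, conditions (2), (3), (4) are conditions (b), (c), (d) of Theorem~\ref{inB}. So (1)--(4) are equivalent.

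Assume that they hold, and let the members of $\calS$ be $\theta$-stable. Then $D\calS$ is a stable semibrick over $H^{\mathrm{op}}$, for the weight $-\theta\circ D$. So $D\calW$ satisfies (2), and $(\epsilon D\calW,D\calW)$ is a perpendicular pair with zero gap. Dualizing, the same is true of $(\calW,\delta\calW)$. Hence $\kb\beta(\delta\calW)=\beta(\calW)$. Since $\tb^{-1}\delta=\epsilon$, Proposition~\ref{translate} gives
\[\kb\beta(\epsilon\calW)=\beta(\tb^{-1}\calW).\]
Together with (2), this proves (5).

If (5) holds, then $\tb^{-1}\calW$ is wide by Theorem~\ref{inD}(1). So $\kb^3(\calT_\calS)$ is defined, and (6) follows from Theorem~\ref{inD}(2). Clearly (6) implies (1).

It remains to find the simple objects of the wide subcategory $\tb^{-1}\calW$. Suppose that $\calS$ has no injective member. Every nonzero module in $\calW$ has a quotient in $\calS$, so $\calW$ contains no nonzero injective module. Then $\tau^{-1}$ is an equivalence from $\calW$ to $\tb^{-1}\calW$, and the simple objects are the $\tau^{-1}M$ with $M\in\calS$. Finally, if $\calS=\{M\}$ with $M$ injective, then $\calW=\add M$ and $\tb^{-1}\calW=\add\tb^{-1}M$.
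\end{proof}

\subsection{Two consequences}

\begin{corollary}
For every $H$-module $X$, the double perpendicular category $\delta\epsilon(X)$ has finitely many simple objects, and the orbit of $\beta\epsilon(X)$ is complete.
\end{corollary}

\begin{proof}
Put $\calV=\delta\epsilon(X)$. Then $X\in\calV$ and $\epsilon(\calV)=\epsilon(X)$, so $\delta\epsilon(\calV)=\calV$. By Theorem~\ref{inB}, the simple objects of $\calV$ form a stable semibrick. Let $\calS$ be the finite subset of those that are composition factors of $X$ in $\calV$, and let $\calW=\Filt\calS$. From $X\in\calW\subseteq\calV$ we get $\epsilon(\calW)=\epsilon(X)$. By Theorem~\ref{inC}, $\calV=\delta\epsilon(\calW)=\calW$, and $\beta\epsilon(X)=\kb(\calT_\calS)$ lies in a complete orbit.
\end{proof}

For a wide subcategory $\calW$, let $\rk\calW$ be the rank of the subgroup that it generates in $K_0(\module H)$. For $\calT\in\tors_0H$, put $\rk\calT=\rk\alpha(\calT)$. When $\calT$ is functorially finite, this is the number of canonical joinands.

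\begin{corollary}\label{average}
Let $H$ have $r$ simple modules, and let $\calS$ be a finite stable semibrick. Then $\rk\calT+\rk\kb(\calT)=r$ for every $\calT$ in the orbit of $\calT_\calS$. So $\rk$ has average $r/2$ over any even number of consecutive iterates.
\end{corollary}

\begin{proof}
Let $\calW=\Filt\calS$, and let $L$ be the space of $\QQ$-valued weights vanishing on $\calW$. It has dimension $r-\rk\calW$. The weights that make $\calS$ stable are cut out of $L$ by finitely many strict inequalities. They form a nonempty set, so they span $L$. By Lemmas~\ref{semiinvariant} and~\ref{hereditary}, $L$ is therefore spanned by its elements $\langle Y,-\rangle$ with $Y\in\epsilon(\calW)$. The Euler form is nondegenerate, so $\rk\epsilon(\calW)=r-\rk\calW$.

On the class of each indecomposable module, $\tb$ acts as the Coxeter transformation up to sign. So $\tb$ preserves ranks, and the claim follows from Theorem~\ref{inD}(2).
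\end{proof}

\section{An Orbit with Three Elements}\label{secthree}

In this section $H$ is the path algebra over $\CC$ of the quiver with two vertices and three arrows $x,y,z:1\to2$. Its indecomposable projectives are $P(1)$ and the simple module $P(2)$.

\subsection{Construction of the semibrick}
Let $A=\CC\langle p,t\rangle$ be the free algebra. For a finite dimensional $A$-module $L$, let $\widetilde L$ be the representation with $L$ at both vertices and with $x,y,z$ acting as $1,p,t$. The functor $L\mapsto\widetilde L$ is exact and fully faithful.

An $m\times l$ matrix $G$ over $A$ defines a linear map $G(L):L^l\to L^m$. Maps $g:P(2)^m\to P(1)^l$ correspond bijectively to those $G$ with entries in the span of $1,p,t$, in such a way that $\widetilde L(g)=G(L)$.

For $\lambda\in\CC$, let $E(\lambda)=\CC^2$ with
\[p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad t=\begin{pmatrix}\lambda&1\\0&\lambda\end{pmatrix}.\]
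It has a one-dimensional submodule $N(\lambda)$, on which $(p,t)=(1,\lambda)$. The quotient is $V(\lambda)$, on which $(p,t)=(0,\lambda)$.

\begin{example}\label{unstable}
The module $\widetilde{V(0)}$ is stable and has self-extensions. So it lies outside the functorially finite case, and Theorem~\ref{C} shows that it still satisfies the translation formula. The module $M=\widetilde{E(0)}$ is a brick, since only scalars commute with $p$ and $t$. It has dimension vector $(2,2)$ and a submodule of dimension vector $(1,1)$. So it is not stable, and $\kb^2(\calT_M)$ is undefined.
\end{example}

We now perturb direct sums of the $E(\lambda)$ by a matrix of rank one. For $b=(\lambda_1,\dots,\lambda_n,\mu)\in\CC^{n+1}$, let $E_n(b)=\CC^n\oplus\CC^n$ with
\[p=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad t=\begin{pmatrix}\Delta&I\\ \mu J&\Delta\end{pmatrix}.\]
Here $\Delta=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, and $J$ is the matrix with all entries $1$. For $\mu=0$ this module is $\bigoplus_iE(\lambda_i)$. Choose $b_n\in\CC^{n+1}$, for $n\geq1$, so that all their entries together are algebraically independent over $\QQ$. Put $E_n=E_n(b_n)$.

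\begin{lemma}\label{generic}
\begin{enumerate}
\item The map $A\to\End_\CC(E_n)$ is onto for every $n$.
\item Let $G$ be a matrix over $A$. Then $G(E_n)$ is injective for all but finitely many $n$ if and only if $G(E(\lambda))$ is injective for some $\lambda$. In that case $G(E(\lambda))$ is injective for all but finitely many $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\lambda_i$ are distinct. So $p$, $ptp$ and $(1-p)t(1-p)$ generate all diagonal matrices. Multiplying $t$ by these on both sides gives the matrix units $e_{i,n+i}$ and $e_{n+i,j}$ for $1\leq i,j\leq n$. These generate the full matrix algebra.

(2) Suppose that no $G(E(\lambda))$ is injective. Then the kernel of $G(\bigoplus_iE(\lambda_i))$ has dimension at least $n$. Changing $\mu$ changes $t$ by a matrix of rank one, so it changes a word of length $d$ by a matrix of rank at most $d$. Hence it changes the value of $G$ by a matrix whose rank is bounded independently of $n$. So $G(E_n)$ is not injective for large $n$.

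Now suppose that $G(E(\lambda))$ is injective. Let $K\subseteq\CC$ be the field generated by the coefficients of $G$. The maximal minors of $G(E_n(b))$ are polynomials in $b$ over $K$, and one of them is nonzero at $(\lambda,\dots,\lambda,0)$. The transcendence degree $d_n$ of $K(b_1,\dots,b_n)$ over $\QQ(b_1,\dots,b_n)$ is finite and non-increasing. So $d_n=d_{n-1}$ for large $n$. For such $n$ the entries of $b_n$ are algebraically independent over $K$, and the minor does not vanish at $b_n$.

The last statement holds because the minors of $G(E(\lambda))$ are polynomials in $\lambda$.
\end{proof}

The $A$-modules in $\mathcal L=\{V(0),E_1,E_2,\dots\}$ are simple and have distinct dimensions. Therefore $\calS=\{\widetilde L:L\in\mathcal L\}$ is a semibrick. It has no injective member.

\subsection{Sharpness of Theorem~\ref{D}}

\begin{theorem}\label{three}
For this semibrick, $\kb^2(\calT_\calS)$ is defined and $\kb^3(\calT_\calS)$ is not. The orbit of $\calT_\calS$ is incomplete and has exactly three elements.
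\end{theorem}

\begin{proof}
Put $\calW=\Filt\calS$ and $\calU=\epsilon(\calW)$. A module $X\in\lp{\calW}$ has no summand $P(2)$. So its minimal projective resolution has the form $g:P(2)^m\to P(1)^l$. If $G$ is the corresponding matrix, then $G(L)$ has kernel $\Hom(X,\widetilde L)$ and cokernel $\Ext^1(X,\widetilde L)$.

\emph{Step 1: $\kb^2(\calT_\calS)$ is defined.} Let $X\in\lp{\calW}$, with $g$ and $G$ as above. Then $G(L)$ is injective for all $L\in\mathcal L$. As $G(V(0))$ is injective, so is $G(V(\lambda))$ for all but finitely many $\lambda$. By Lemma~\ref{generic}(2), we can fix $\lambda$ such that $G$ is injective on both $V(\lambda)$ and $E(\lambda)$. Then $G(V(\lambda))$ and $G(N(\lambda))$ are complex $m\times l$ matrices of rank $l$. So for a general complex $l\times m$ matrix $h_0$, the product $h_0G$ is invertible on $V(\lambda)$ and on $N(\lambda)$. It is then invertible on $E(\lambda)$. By Lemma~\ref{generic}(2) again, it is invertible on all but finitely many $L\in\mathcal L$.

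For each remaining $L$, the map $A\to\End_\CC(L)$ is onto. So there is an $l\times m$ matrix $h_L$ over $A$ with $(h_LG)(L)=1$. Let $h$ range over the complex span of $h_0$ and these finitely many $h_L$. For each $L\in\mathcal L$, the function $h\mapsto\det\,(hG)(L)$ is a nonzero polynomial. Since $\mathcal L$ is countable and $\CC$ is not, there is one $h$ such that $hG$ is invertible on every $L\in\mathcal L$.

The map $x:P(2)\to P(1)$ lies in $\Sigma(\calS)$. The operators $p$ and $t$ on $L=\widetilde L(P(1))$ are $\widetilde L(x)^{-1}\widetilde L(y)$ and $\widetilde L(x)^{-1}\widetilde L(z)$. Hence the maps $h(L)$ are the values of one rational map from $P(2)^m$ to $P(1)^l$. Lemmas~\ref{border} and~\ref{hereditary} give $X\in\Gen\calU$. Thus $\kb(\calT_\calS)=\beta(\calU)\in\tors_0H$.

\emph{Step 2: $\kb^3(\calT_\calS)$ is not defined.} Suppose that it is. Theorem~\ref{inD}(2) gives $\lp{\calU}=\beta(\tau^{-1}\calW)$, since $\calW$ contains no nonzero injective module. Passing to torsion-free classes,
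\begin{equation}\label{wouldbe}
\calF_\calU=(\tau^{-1}\calW)^\perp=\{X:\Ext^1(X,\calW)=0\}.
\end{equation}
Let $\calF$ be the class of modules $X$ with $\Ext^1(X,\widetilde{N(\lambda)})=0$ for all but finitely many $\lambda$. It is closed under submodules and extensions. The matrix $G$ of a module in $\calU$ is square and is invertible on every $E_n$. By Lemma~\ref{generic}(2), it is invertible on $E(\lambda)$, and so on $N(\lambda)$, for all but finitely many $\lambda$. Thus $\calU\subseteq\calF$, and therefore $\calF_\calU\subseteq\calF$.

Now consider the map $g_0:P(2)^2\to P(1)^3$ with matrix
\[G_0=\begin{pmatrix}1-p&0&t\\0&1-p&-1\end{pmatrix}.\]
It is injective, because the two rows are linearly independent. So $X_0=\cok g_0$ satisfies $\Ext^1(X_0,\widetilde L)=\cok G_0(L)$. The map $G_0(L)$ is onto if and only if
\[(1-p)L+t(1-p)L=L.\]
This holds for $V(0)$, where $p=0$. It holds for $E_n$, where the two summands consist of the vectors $(0,w)$ and $(w,\Delta w)$. It fails for every $N(\lambda)$, where $p=1$. So $\Ext^1(X_0,\calW)=0$ but $X_0\notin\calF$. This contradicts \eqref{wouldbe}.

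The orbit is thus incomplete. In particular it is not periodic, so $\calT_\calS$, $\kb(\calT_\calS)$ and $\kb^2(\calT_\calS)$ are distinct. By Theorem~\ref{inD} it has no other element.
\end{proof}

\begin{remark}
This example shows in two ways that Theorem~\ref{C} needs a finite semibrick. The category $\calW$ satisfies (1)--(4), but not (5) or (6). The category $\calU$ satisfies $\delta\epsilon(\calU)=\epsilon\delta\epsilon(\calW)=\calU$. So it satisfies (3) and (4), but not (1).
\end{remark}

\section{Appendix}

\subsection{Two algebras of global dimension two}
We show that without heredity, stability of a brick $M$ is neither sufficient nor necessary for $\kb^2(\calT_M)$ to be defined. Both examples are one-point extensions $\Lambda=H[N]$ of a hereditary $\CC$-algebra $H$ by a module $N$. A $\Lambda$-module $X$ consists of a vector space $X_\omega$, an $H$-module $X'$ and a linear map $X_\omega\to\Hom_H(N,X')$. We regard $H$-modules as $\Lambda$-modules with $X_\omega=0$, so that $X'$ is a submodule of $X$. Projective $H$-modules stay projective. Hence $\Ext^i_\Lambda(Y,X)=\Ext^i_H(Y,X')$ for every $H$-module $Y$.

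\begin{example}[A stable brick for which $\kb^2$ is undefined]
Let $H$ be the $3$-Kronecker algebra, and let $N$ be the non-stable brick of Example~\ref{unstable}. Let $P$ be the new indecomposable projective module, so that $P'=N$ and $P_\omega=\End_H(N)=\CC$. Its proper submodules lie in $P'$. So it is stable for the weight $\theta(X)=\dim P\cdot\dim X_\omega-\dim X$. Also $\Hom_\Lambda(X,P)=\Hom_H(X',N)$ for all $X$.

Suppose that $\kb^2(\calT_P)$ is defined. Then $\lp{P}=\beta(\calU)$ with $\calU=\alpha(\lp{P})$. For $Y\in\calU$, the submodule $Y'$ lies in $\lp{P}$. So Lemma~\ref{alpha} gives $Y'\perp P$, that is, $Y'\perp N$ over $H$. The functor $X\mapsto X'$ is exact, so it sends $\beta(\calU)$ into $\beta\epsilon(N)$. Hence $\lp{N}=\beta\epsilon(N)$ in $\module H$. By Theorem~\ref{C} the brick $N$ is stable, a contradiction.
\end{example}

\begin{example}[A non-stable brick for which $\kb^2$ is defined]
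Let $H$ be the ordinary Kronecker algebra, with simple regular modules $R_\lambda$ for $\lambda\in\mathbb P^1$. Let $N=R_0\oplus R_1^2$. Let $\Gamma$ be the path algebra of $0\leftarrow\omega\rightrightarrows1$. There is an exact and fully faithful functor $\Phi:\module\Gamma\to\module\Lambda$ with
\[(\Phi V)_\omega=V_\omega,\qquad (\Phi V)'=(V_0\otimes R_0)\oplus(V_1\otimes R_1).\]
The structure map $V_\omega\to\Hom_H(N,(\Phi V)')=V_0\oplus V_1^2$ is given by the three arrows.

Let $M$ be a $\Gamma$-module of dimension vector $(v_\omega,v_0,v_1)=(2,1,3)$ whose restriction to $\omega\rightrightarrows1$ is indecomposable, and such that $M_\omega\to M_0$ is nonzero. It is generated by $M_\omega$, and a submodule with $v_\omega=1$ has $v_1\geq2$. So $M$ is stable for the weight $10v_\omega-2v_0-6v_1$. The kernel of $M_\omega\to M_0$ generates a submodule of dimension vector $(1,0,2)$. Since $R_0$ and $R_1$ have the same class, its image under $\Phi$ has half the class of $\Phi M$. So the brick $\Phi M$ is not stable. We show in three steps that nevertheless $\calT=\lp{(\Phi M)}$ lies in $\tors_0\Lambda$.

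(i) \emph{For $\lambda\neq0,1$ we have $R_\lambda\in\alpha(\calT)$.} Indeed $R_\lambda\perp\Phi M$, and the only proper nonzero submodule of $R_\lambda$ embeds in $\Phi M$. So Lemma~\ref{alpha} applies.

(ii) \emph{If $X\in\calT$ and $\Hom(R_\lambda,X)=0$ for all $\lambda\neq0,1$, then $X$ is in the image of $\Phi$.} The module $X'$ is the sum of a preprojective module and a module in the tubes at $0$ and $1$. The image $X''$ of $X_\omega\otimes N\to X'$ lies in the second summand. As the regular modules form a wide subcategory, $X''\in\add(R_0\oplus R_1)$, and $X'/X''$ is again a sum of the same kind as $X'$. If it were nonzero, it would map nontrivially to $R_0\oplus R_1\subseteq\Phi M$. But $X'/X''$ is a quotient of $X$, so it is zero. Thus $X'\in\add(R_0\oplus R_1)$, as required.

(iii) \emph{If $V\perp M$, then $\Phi V\in\alpha(\calT)$.} The Hom condition in (ii) holds on the image of $\Phi$, and it passes to submodules and extensions. Let $Z\subseteq\Phi V$ lie in $\calT$. By (ii), $Z=\Phi U$ for a submodule $U\subseteq V$ with $\Hom(U,M)=0$. Since $\Gamma$ is hereditary, $\Ext^1(U,M)=0$. In a non-split sequence $0\to\Phi M\to X\to Z\to0$ we would have $X\in\calT$, as in the proof of Lemma~\ref{alpha}. By (ii) the sequence would come from $\module\Gamma$, where it splits. So $\Ext^1(Z,\Phi M)=0$, and Lemma~\ref{alpha} applies.

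Now let $X\in\calT\cap\alpha(\calT)^\perp$. By (i) and (ii), $X=\Phi U$ with $U\in\lp{M}$. By Theorem~\ref{B} over $\Gamma$, the module $U$ is a quotient of some $V$ with $V\perp M$. Then (iii) gives $X=0$. Hence $\calT=\beta\alpha(\calT)$, and $\kb^2(\calT_{\Phi M})$ is defined.
\end{example}

\end{document}
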